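# Instance-Optimal Testing and Minimax Estimation of Linear Functionals under Distributed Differential Privacy Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies the test of one distribution against another when the data are divided among servers that each enforce $(\varepsilon,\delta)$-differential privacy. The servers may differ in their distributions, sample sizes and privacy parameters, and they may interact arbitrarily.

We first determine, up to universal constants, how much Hellinger information a private protocol can retain. The result holds for every pair of distributions, every $\varepsilon\le1$ and every $\delta$, and one round of communication attains it. It gives the instance-optimal sample complexity, which was known for a single server and for one record per server. For $m$ identical servers the complexity is that of a trusted curator with budget $\varepsilon/\sqrt m$, provided $\delta\le\varepsilon/\sqrt m$. Above this threshold new phases appear. We then show that, for small $\delta$, the minimax risk of every linear functional over a dominated convex model is given by one modulus of continuity, again up to universal constants.

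## 1 Introduction

Sensitive records are often held by several institutions that cannot pool them. Differential privacy (Dwork et al., 2006) limits what each institution reveals about any one record. The resulting distributed, or federated, model lies between central privacy, where one curator holds all the data, and local privacy, where each server holds one record.

Two questions are basic for any model of inference. How many observations are needed to distinguish two given distributions? And when does this two-point problem determine the rate of estimation? They arise in settings such as the following.

- **Safety monitoring across hospitals.** A harmful treatment may produce a few highly informative events together with a slight shift in many ordinary measurements. Privacy affects these two kinds of evidence differently.
- **Estimation from regional registries.** A mean or a density value must be estimated from registries of very different sizes and privacy policies.

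Without privacy, the Hellinger distance answers the first question. Its modulus of continuity answers the second for linear functionals over convex models (Donoho and Liu, 1991; Juditsky and Nemirovski, 2009; Polyanskiy and Wu, 2019). Under local privacy, total variation takes its place, both for testing (Duchi et al., 2018; Joseph et al., 2019) and for linear functionals (Rohde and Steinberger, 2020). Pensia et al. (2023) also treat large budgets and approximate privacy in that model. Under central privacy, Canonne et al. (2019) found the instance-optimal sample complexity of testing, and McMillan et al. (2022) related it to estimation in particular families.

Between the two extremes, progress has been made one model at a time. Examples include nonparametric regression, goodness-of-fit testing and density estimation (Cai et al., 2024a,b, 2025), parametric problems (Li et al., 2024; Auddy et al., 2026), and contaminated data (Ng et al., 2026). To our knowledge neither question has been answered in general. The central theory does not suffice. With many servers, each one transmits a small amount of information, and we need the order of that small amount.

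Our starting point is an idea that Auddy et al. (2024) use for transfer classification. Their lower bound divides the servers into two groups. Information from the first group is bounded through privacy and total variation, and information from the second by its non-private value. Their classifier then weights each server by the matching precision. We carry out this division within the sample space of each server, as Canonne et al. (2019) did for one curator. When $\delta>0$ two parts are not enough, and the third requires a new inequality.

The answer is expressed through two explicit quantities for each server, $\mathcal I_j$ for the budget $\varepsilon_j$ and $\mathcal J_j$ for the budget $\delta_j$. We prove that

$$
\sup_{\text{private protocols}}H^2(\Pi_P,\Pi_Q)\asymp 1\wedge\sum_{j=1}^m(\mathcal I_j+\mathcal J_j),
$$

where $\Pi_P$ and $\Pi_Q$ are the laws of the transcript under the two hypotheses. The formula has consequences even for a nearly fair coin. A server with $n$ tosses has the precision of

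$$
n\wedge\big(n^2\varepsilon^2+n^{3/2}\delta\big)
$$

non-private tosses. The term $n^{3/2}\delta$ exceeds by a factor $\sqrt n$ what is gained by releasing each record with probability $\delta$.

Section 2 sets up the problem and Section 3 states the testing results. Section 4 describes the test and the lower bounds. Section 5 treats linear functionals, and Section 6 discusses limitations. All proofs are in the supplementary material at the end.

Throughout, $c$ and $C$ are positive universal constants, and $\asymp$ means equality up to such constants. We write $H^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2$, and $[x]_\kappa$ for $x$ clipped to $[-\kappa,\kappa]$. All spaces are standard Borel.

## 2 Problem Formulation

Server $j\in\{1,\dots,m\}$ holds $n_j$ i.i.d. records, independently of the other servers. Its privacy parameters are $\varepsilon_j\in(0,1]$ and $\delta_j\in[0,1]$.

**Definition 2.1 (Differential privacy).** A Markov kernel $M$ is $(\varepsilon,\delta)$-DP if $M(E\mid x)\le e^\varepsilon M(E\mid x')+\delta$ for every event $E$ and all data sets $x,x'$ that differ in one record. We write $MP^n$ for its output law on $n$ i.i.d. records from $P$.

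**Definition 2.2 (Private protocol).** A protocol has finitely many rounds. In each round a server, chosen from the transcript so far, appends a message computed from that transcript, its own data and its private coins. Public coins are part of the transcript. The protocol is *private* if, for each $j$ and all fixed data of the other servers, the whole transcript is $(\varepsilon_j,\delta_j)$-DP in the data of server $j$.

Servers may thus reuse their records and speak many times. The protocols of Auddy et al. (2024) and Li et al. (2024) are special cases.

We test the hypothesis that each server $j$ samples from $P_j$ against the hypothesis that each samples from $Q_j$. Let $\mathrm{err}^*$ be the infimum, over private protocols and tests, of the sum of the two error probabilities.

Now fix one server and drop its index. Put

$$
\mu=\frac{P+Q}2,\qquad s=\frac{d(P-Q)}{d(P+Q)}\in[-1,1].
$$

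Then $dP=(1+s)\,d\mu$, $dQ=(1-s)\,d\mu$ and $\int s\,d\mu=0$.

**Definition 2.3 (Information from $\varepsilon$).** Let

$$
\Delta(\kappa)=\int|s|\,(|s|\wedge\kappa)\,d\mu .
$$

For $P\ne Q$, let $\kappa_*$ be the positive solution of $n\varepsilon^2\Delta(\kappa)=\kappa^2$, and set

$$
\mathcal I=n\Delta(\kappa_*)=\kappa_*^2/\varepsilon^2 .
$$

For $P=Q$ set $\kappa_*=\mathcal I=0$.

The function $\Delta$ is continuous and nondecreasing, and $\Delta(\kappa)/\kappa$ is nonincreasing. Hence $\Delta(\kappa)/\kappa^2$ decreases strictly from $\infty$ to $0$, and $\kappa_*$ is unique.

**Definition 2.4 (Information from $\delta$).** A *shell* is a set $\{t/2<s\le t\}$ or $\{t/2<-s\le t\}$ with $t\in\{1,\frac12,\frac14,\dots\}$. Enumerate the shells as $A_k$, with magnitudes $t_k$ and signs $e_k$, and let $N_k=n\mu(A_k)$. Set

$$
\mathcal J=\sum_k\Psi_k,\qquad \Psi_k=N_kt_k\min\Big\{t_k,\ \delta,\ \delta t_k\sqrt{1+N_k}\Big\}.
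$$

The monotonicity properties of $\Delta$, and the bound $t_k\le2|s|$ on $A_k$, give

$$
\mathcal I\le y\iff n\Delta(\varepsilon\sqrt y)\le y\qquad(y>0),\tag{1}
$$

$$
\mathcal J\le4n\Delta(\delta)\le4\mathcal I+4(\delta/\varepsilon)\sqrt{\mathcal I}.\tag{2}
$$

Moreover, replacing $s$ by $\lambda s$ with $\mu$ fixed multiplies $\kappa_*$ by $\lambda$ and $\mathcal I$ by $\lambda^2$.

## 3 Main Results

### 3.1 Optimal Rates under Server Homogeneity

**Theorem 3.1.** Suppose all servers share the same $(P,Q,n,\varepsilon,\delta)$ and $\delta\le\varepsilon/\sqrt m$. Let $x=mn\,\Delta(\varepsilon/\sqrt m)$. Then

$$
1-C\sqrt x\le\mathrm{err}^*\le C/x .
$$

The critical total sample size is therefore $1/\Delta(\varepsilon/\sqrt m)$.

**Remark 3.1 (Central privacy).** The case $m=1$, $\delta=0$ is the theorem of Canonne et al. (2019) in an equivalent form. Theorem 3.1 says that, for every pair $(P,Q)$, distributing the data over $m$ servers has the same effect as dividing the curator's budget by $\sqrt m$. This factor is familiar from convex optimization (Lowy and Razaviyayn, 2023).

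**Remark 3.2 (The threshold on $\delta$ is sharp).** Take $P=\mathrm{Ber}(\tau)$ and $Q=\mathrm{Ber}(0)$. Then $\mathcal I\le(n\varepsilon\tau)^2$ and $\mathcal J\ge n\delta\tau/2$. Let $\delta=K\varepsilon/\sqrt m$ and $\tau=1/(n\varepsilon\sqrt{Km})$, assuming both are at most one. Then $m\mathcal I\le1/K$ and $m\mathcal J\ge\sqrt K/2$. For large $K$, Theorem 3.2 shows that this pair can be tested under $(\varepsilon,\delta)$-DP but not under $(\varepsilon,0)$-DP.

### 3.2 Optimal Rates in the General Setting

Let $\mathcal I_j$ and $\mathcal J_j$ be computed from $(P_j,Q_j,n_j,\varepsilon_j,\delta_j)$, and put

$$
\Lambda=\sum_{j=1}^m(\mathcal I_j+\mathcal J_j).
$$

**Theorem 3.2.** For all distributions, sample sizes, $\varepsilon_j\in(0,1]$ and $\delta_j\in[0,1]$,

$$
\sup_{\text{private protocols}}H^2(\Pi_P,\Pi_Q)\asymp1\wedge\Lambda,
\qquad\qquad 1-C\sqrt\Lambda\le\mathrm{err}^*\le C/\Lambda .
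$$

Both achievability bounds are attained by a one-round protocol in which each server sends one real number.

**Remark 3.3 (Local privacy).** For $n=1$ we have $\mathcal I\asymp\varepsilon^2\mathrm{TV}^2(P,Q)$ and $\mathcal J\asymp\delta H^2(P,Q)$. The first expression is the rate of Joseph et al. (2019).

**Remark 3.4 (When $\delta$ can be ignored).** By (2) and Cauchy–Schwarz, the condition

$$
\sum_{j=1}^m\delta_j^2/\varepsilon_j^2\le1\tag{3}
$$

implies $\sum_j\mathcal J_j\le4\sum_j\mathcal I_j+4(\sum_j\mathcal I_j)^{1/2}$. Under (3), pure privacy is thus optimal for every testing problem. The condition does not involve the sample sizes, unlike the assumption $\sum_jn_j\delta_j\to0$ of Auddy et al. (2024).

To see the phases above this threshold, let $P,Q=\mathrm{Ber}(\frac{1\pm t}2)$ on every server. Then

$$
\mathcal I=t^2(n\wedge n^2\varepsilon^2),\qquad \mathcal J\asymp nt\min\{t,\delta,\delta t\sqrt n\}.
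$$

For $t\le n^{-1/2}$ this gives the precision stated in the introduction. Solving $\Lambda\asymp1$ gives Table 1.

**Table 1.** Order of the smallest detectable bias, capped at one, when $n\varepsilon^2\le1$. Here $\delta^{(1)}=(\varepsilon/\sqrt m)\vee\sqrt n\,\varepsilon^2$ and $\delta^{(2)}=\delta^{(1)}\vee(m\sqrt n)^{-1}$.

| Range of $\delta$ | $[0,\delta^{(1)}]$ | $(\delta^{(1)},\delta^{(2)}]$ | $(\delta^{(2)},n^{-1/2}]$ | $(n^{-1/2},1]$ |
|---|---|---|---|---|
| Critical $t$ | $(\sqrt m\,n\varepsilon)^{-1}$ | $(mn\delta)^{-1}$ | $(m\delta n^{3/2})^{-1/2}$ | $(mn)^{-1/2}$ |

Under pure privacy we also obtain the order of the error exponent.

**Theorem 3.3.** Suppose $\delta_j=0$ for all $j$, and let $\mathcal E=\sum_jn_j\Delta_j(\kappa_{*j}\wedge\varepsilon_j)$. Then

$$
\tfrac14e^{-C\mathcal E}\le\mathrm{err}^*\le2e^{-\mathcal E/40}.
$$

## 4 Optimal Testing Procedure

### 4.1 Test

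Each server releases a statistic $Y$ whose variance is at most a constant times its mean shift. This normalization builds the precision weights into the statistics. There are three cases.

**Case 1: $\mathcal I\ge\mathcal J$.** With $\xi$ standard Laplace, release the noisy clipped score

$$
Y=\sum_{i=1}^n[s(X_i)]_{\kappa_*}+\frac{2\kappa_*}{\varepsilon}\,\xi .
$$

Statistics of this type go back to Canonne et al. (2019).

**Case 2: $\mathcal J>\mathcal I$ and $\mathcal J\ge1$.** With $U$ uniform on $[-1,1]$, release $Y=\sum_i[s(X_i)]_\delta+U$.

**Case 3: $\mathcal I<\mathcal J<1$.** Choose finitely many shells with $N_k>0$ that carry at least half of $\mathcal J$. Let $Z_k$ count the records in $A_k$, and put

$$
D_k=(N_k\wedge\sqrt{N_k})+N_kt_k,\qquad
a_k=\frac\delta2\wedge\frac1{16(1+D_k)},\qquad
\chi_k(z)=[a_k(z-N_k)]_1 .
$$

Independently over $k$, raise a flag $F_k=\operatorname{sign}\chi_k(Z_k)$ with probability $|\chi_k(Z_k)|$, and set $F_k=0$ otherwise. Release

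$$
Y=\sum_ke_kw_kF_k,\qquad w_k=N_kt_k/D_k .
$$

In Case 3 a shell is usually silent. It reports with probability proportional to the deviation of its count, which is typically of order $\sqrt{N_k}$. This is the source of the factor $\sqrt{1+N_k}$ in $\mathcal J$.

**Proposition 4.1.** The statistic $Y$ is $(\varepsilon,\delta)$-DP. Its shift $\gamma=\mathbb E_PY-\mathbb E_QY$ satisfies $\gamma\ge c(\mathcal I+\mathcal J)$, and its variance is at most $C\gamma$ under both hypotheses.

The test compares $\sum_jY_j$ with the midpoint of its two means.

### 4.2 Lower Bounds

Each of the three terms in $\Psi_k$ needs its own bound. The first is the non-private one. The second is a form of the coupling inequality of Karwa and Vadhan (2018), which also underlies the lower bound of Auddy et al. (2024).

**Lemma 1.** Let $M$ be $(\varepsilon,\delta)$-DP and $\tau=\mathrm{TV}(R,R')$. For every event $E$,

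$$
MR'^n(E)\le e^{2n\varepsilon\tau}\{MR^n(E)+n\delta\tau\}.
$$

Moreover $H^2(MR^n,MR'^n)\le8(n\varepsilon\tau)^2+6n\delta\tau$.

The third bound is the main new tool. It controls the Fisher information of a private output when the score is spread over many scales.

**Lemma 2.** Let $X_1,\dots,X_n$ be i.i.d., and let $T$ be the output of an $(\varepsilon,\delta)$-DP mechanism. Let $f_0,f_1,\dots$ be finitely many bounded functions with $\mathbb Ef_l(X_1)=0$. Suppose the numbers $\sigma_l\ge0$ satisfy

$$
n\mathbb Ef_l^2\le\sigma_l^2,\qquad n\mathbb E|f_l|\le2^{l/2}\sigma_l,\qquad\text{and, for }l\ge1,\quad |f_l|\le\sigma_l .
$$

Put $S=\sum_l\sum_if_l(X_i)$ and $L=n\sum_l\mathbb E|f_l|$. Then

$$
\mathbb E\big(\mathbb E[S\mid T]\big)^2\le C\Big(\varepsilon^2L^2+\delta\sum_l2^{l/2}\sigma_l^2\Big).
$$

The proof resamples one record, as in fingerprinting and score attacks (Dwork et al., 2015; Cai, Wang and Zhang, 2021). Those arguments usually truncate at a fixed level, which costs logarithms and restricts $\delta$. We instead use a threshold for each scale that depends on the value of $\mathbb E[S\mid T]$.

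**Theorem 4.2.** Every $(\varepsilon,\delta)$-DP mechanism satisfies $H^2(MP^n,MQ^n)\le C(\mathcal I+\mathcal J)$.

Interaction is handled by the cut-and-paste argument of Jayram (2009), used for distributed estimation by Braverman et al. (2016) and Duchi and Rogers (2019). We include its short proof.

**Lemma 3.** Fix a protocol and two data laws for each server. For $A\subseteq[m]$, let $\Pi_A$ be the transcript law when exactly the servers in $A$ use their second law. Then

$$
H^2(\Pi_\emptyset,\Pi_{[m]})\le4\sum_jH^2(\Pi_\emptyset,\Pi_{\{j\}}).
$$

If the $\Pi_A$ are mutually absolutely continuous, then also $\mathrm{KL}(\Pi_\emptyset\|\Pi_{[m]})=\sum_j\mathrm{KL}(\Pi_\emptyset\|\Pi_{\{j\}})$.

## 5 Minimax Estimation of Linear Functionals

Let $\Theta$ be a convex set and $\psi:\Theta\to\mathbb R$ an affine functional. Server $j$ samples from $P_{j,\vartheta}$. We assume that $P_{j,\vartheta}$ is affine in $\vartheta$ and dominated by a $\sigma$-finite measure $\lambda_j$. Different servers may observe different experiments. Define

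$$
\omega=\sup\Big\{\psi(\vartheta)-\psi(\vartheta'):\ \sum_{j=1}^m\mathcal I_j(P_{j,\vartheta},P_{j,\vartheta'})\le1\Big\}.
$$

**Theorem 5.1.** Under (3),

$$
c\,\omega^2\le\inf_{\text{private protocols},\ \hat\psi}\ \sup_{\vartheta\in\Theta}\mathbb E_\vartheta\big(\hat\psi-\psi(\vartheta)\big)^2\le3\,\omega^2 .
$$

The upper bound is attained in one round with pure privacy. Each server releases a sum $\sum_i\phi_j(X_{ji})$ plus Laplace noise, and the estimator adds these messages and a constant.

The duality argument follows Juditsky and Nemirovski (2009), Polyanskiy and Wu (2019), and Rohde and Steinberger (2020). The new ingredients are the divergence that enters the modulus and the matching lower bound.

**Corollary 5.2.** Suppose the servers are identical, sample from a distribution in a dominated convex class, and have $\delta\le\varepsilon/\sqrt m$. Then the minimax risk is of order $\omega^2$, where

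$$
\omega=\sup\big\{\psi(P)-\psi(Q):\ \Delta_{P,Q}(\varepsilon/\sqrt m)\le1/(mn)\big\}.
$$

It therefore has the same order as the risk of a curator holding all $mn$ records with budget $\varepsilon/\sqrt m$.

This is immediate from Theorem 5.1 and (1).

**Remark 5.1 (Heavy-tailed means).** Let $\psi$ be the mean over Lebesgue densities with $\mathbb E|X|^p\le1$, where $p\ge2$. Splitting at $|s|=\kappa$ and applying Hölder's inequality gives

$$
|\psi(P)-\psi(Q)|\le2\Delta(\kappa)^{1/2}+2\{\Delta(\kappa)/\kappa\}^{1-1/p}.
$$

A small tilt of a uniform density matches the first term. Moving mass $\tau$ a distance of order $\tau^{-1/p}$ matches the second. Hence

$$
\omega\asymp1\wedge\big\{(mn)^{-1/2}+(\sqrt m\,n\varepsilon)^{-(1-1/p)}\big\}.
$$

## 6 Discussion

The quantity $\Lambda$ plays the role under distributed privacy that the Hellinger distance plays without it. No protocol retains more information, a one-round protocol retains this much, and under (3) the associated modulus gives the minimax risk of linear functionals. For these problems, interaction improves the rates by at most a constant factor.

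The results have three limitations. We assume $\varepsilon_j\le1$, and large budgets behave differently even for $n=1$ (Pensia et al., 2023). The error exponent is proved only for pure privacy. Finally, Theorem 5.1 requires (3), and we do not know whether a modulus based on $\mathcal I+\mathcal J$ governs estimation for larger $\delta$.

## Supplementary Material

### S.1 Proof of Proposition 4.1

For any $\kappa$, the function $\phi=[s]_\kappa$ satisfies

$$
\mathbb E_P\phi-\mathbb E_Q\phi=2\Delta(\kappa),\qquad \mathbb E_P\phi^2+\mathbb E_Q\phi^2\le2\Delta(\kappa).\tag{4}
$$

*Case 1.* The sum has sensitivity $2\kappa_*$, so $Y$ is $(\varepsilon,0)$-DP. By (4), $\gamma=2\mathcal I$, and the variance is at most $2\mathcal I+8\kappa_*^2/\varepsilon^2=10\mathcal I$.

*Case 2.* Shifting $U$ by at most $2\delta$ changes its law by at most $\delta$ in total variation, so $Y$ is $(0,\delta)$-DP. By (4) and (2), $\gamma=2n\Delta(\delta)\ge\mathcal J/2\ge1/2$. The variance is at most $\gamma+1/3\le2\gamma$.

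*Case 3.* Changing one record moves at most two counts, each by one. The law of the corresponding flag moves by at most $a_k\le\delta/2$ in total variation. Hence $Y$ is $(0,\delta)$-DP. Put

$$
V=\sum_ka_kw_kN_kt_k=\sum_ka_kw_k^2D_k .
$$

*The shift.* Fix $k$, and let $Z\sim\mathrm{Bin}(n,p)$ with $p$ between $P(A_k)$ and $Q(A_k)$. Then $|np-N_k|\le N_kt_k$ and $np\le2N_k$, so

$$
\mathbb E|Z-N_k|\le(2np\wedge\sqrt{np})+N_kt_k\le4D_k.\tag{5}
$$

With $Z'\sim\mathrm{Bin}(n-1,p)$,

$$
\frac d{dp}\mathbb E\chi_k(Z)=n\,\mathbb E\{\chi_k(Z'+1)-\chi_k(Z')\}.
$$

The increment is nonnegative, and it equals $a_k$ when $|Z'-N_k|+1\le1/a_k$. By (5) and Markov's inequality, this condition fails with probability at most $a_k(4D_k+2)\le1/4$. Since $e_kn\{P(A_k)-Q(A_k)\}\ge N_kt_k$, integrating over $p$ gives $\gamma\ge\frac34V$.

*The variance.* Under either hypothesis, (5) gives

$$
\mathbb E\operatorname{Var}(Y\mid X)\le\sum_kw_k^2\,\mathbb E|\chi_k(Z_k)|\le4V .
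$$

Replacing a record $x$ by $x'$ changes $\mathbb E[Y\mid X]$ by at most $b(x)+b(x')$, where $b=\sum_kw_ka_k1_{A_k}$. The Efron–Stein inequality gives

$$
\operatorname{Var}\mathbb E[Y\mid X]\le2n\mathbb Eb^2\le4\sum_kN_kw_k^2a_k^2\le4V .
$$

The last step uses $N_ka_k\le D_k$, which follows from $a_k\le1\wedge N_k^{-1/2}$. So the variance is at most $8V$.

*The size of $V$.* We have $1/w_k=1+1/\{t_k(1\vee\sqrt{N_k})\}$, so $w_k\ge\frac13\min\{1,t_k\sqrt{1+N_k}\}$. If $a_k=\delta/2$ or $D_k\le1$, then $a_k\ge\delta/32$, and the $k$th term of $V$ is at least $\Psi_k/96$. Otherwise $a_k\ge1/(32D_k)$, and that term is at least

$$
\frac{N_k^2t_k^2}{32D_k^2}\ge\frac{N_kt_k^2}{64(1+N_kt_k^2)}\ge\frac{1\wedge N_kt_k^2}{128}\ge\frac{\Psi_k}{128},
$$

because $\Psi_k\le\mathcal J<1$. Thus $V\ge\mathcal J/256$. ∎

### S.2 Proof of Lemma 1

Let $R_u=(1-u)R+uR'$ and $g(u)=MR_u^n(E)$. Let $h_i(x)$ be the probability of $E$ when record $i$ equals $x$ and the others are drawn from $R_u$. Privacy gives

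$$
\sup h_i-\inf h_i\le(e^\varepsilon-1)\inf h_i+\delta\le2\varepsilon g(u)+\delta .
$$

With $\eta=2n\varepsilon\tau$, it follows that

$$
g'(u)=\sum_i\int h_i\,d(R'-R)\le\eta g(u)+n\delta\tau .
$$

Integrating proves the first claim.

The second claim is trivial if $\eta>1$, so let $\eta\le1$. Let $p,q$ be the two output densities. The first claim gives $\int(p-e^\eta q)_+\le e\,n\delta\tau$. Where $p\ge q$, inserting $p\wedge e^\eta q$ between $p$ and $q$ yields

$$
(\sqrt p-\sqrt q)^2\le2(p-e^\eta q)_++2(e^{\eta/2}-1)^2q .
$$

The region $q>p$ is symmetric. Hence $H^2\le2e\,n\delta\tau+2\eta^2$. ∎

### S.3 Proof of Lemma 2

**Step 1: regularizing the scales.** Put $b_l=\max_{r\ge l}2^{(r-l)/8}\sigma_r$. Then $b_l\ge\sigma_l$, $b_{l+1}\le2^{-1/8}b_l$, and

$$
\sum_l2^{l/2}b_l^2\le\sum_r2^{r/2}\sigma_r^2\sum_{l\le r}2^{-(r-l)/4}\le7\sum_r2^{r/2}\sigma_r^2.\tag{6}
$$

Discard the indices with $b_l=0$. Write $S_l=\sum_if_l(X_i)$ and $G=G(T)=\mathbb E[S\mid T]$, taking a bounded version.

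**Step 2: thresholds.** Let $K=200^2$. For a real number $g$, call $l$ *active* if $|g|>Kb_l$. For active $l$ define

$$
\tau_0(g)=|g|/\sqrt K,\qquad\tau_l(g)=\sqrt{|g|b_l}\quad(l\ge1).
$$

Then $\tau_l(g)\ge b_l$. The geometric decay of $b_l$ gives

$$
\sum_{l\text{ active}}\tau_l(g)\le\frac{|g|}{\sqrt K}\Big(1+\frac1{1-2^{-1/16}}\Big)\le\frac{|g|}8 .
$$

Set

$$
\varphi_l(g,y)=\begin{cases}\big(gy-|g|\tau_l(g)\big)_+&\text{if $l$ is active},\\ gy&\text{otherwise}.\end{cases}
$$

Since $\mathbb ES_l=0$ and $\mathbb E|S_l|\le b_l$, for each fixed $g$ we have

$$
gS\le\sum_l\varphi_l(g,S_l)+\frac{g^2}8,\qquad\quad\sum_l\mathbb E\varphi_l(g,S_l)\le\frac{g^2}8.\tag{7}
$$

For active $l$, both $\varphi_l(g,y)$ and $\varphi_l(g,y')$ vanish unless $|y|\vee|y'|>\tau_l(g)$. Therefore, for every $l$ and $g$,

$$
|\varphi_l(g,y)-\varphi_l(g,y')|\le|y-y'|\min\big\{|g|,\ B_l(|y|\vee|y'|)\big\},\tag{8}
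$$

where $B_0(y)=Kb_0+\sqrt K\,y$ and $B_l(y)=Kb_l+y^2/b_l$ for $l\ge1$. The second entry of the minimum does not depend on $g$.

Let $X'$ be an independent copy of the sample, with sums $S_l'$. We have $\mathbb EG^2=\mathbb E[GS]$, and $G$ is independent of $X'$. So (7) gives

$$
\tfrac34\mathbb EG^2\le\sum_l\mathbb E\{\varphi_l(G,S_l)-\varphi_l(G,S_l')\}.\tag{9}
$$

**Step 3: resampling.** Fix $l$ and $i$. Put

$$
W=\sum_{r<i}f_l(X_r)+\sum_{r>i}f_l(X_r'),
$$

$$
\Gamma_{li}(g)=\varphi_l\big(g,W+f_l(X_i)\big)-\varphi_l\big(g,W+f_l(X_i')\big).
$$

By telescoping, the right side of (9) equals $\sum_{l,i}\mathbb E\Gamma_{li}(G)$.

Let $T''$ be an output on $X$ with $X_i$ replaced by a third independent copy, and let $G''=G(T'')$. Then $G''$ has the law of $G$, and $(G'',W)$ is independent of $(X_i,X_i')$. Exchanging $X_i$ and $X_i'$ shows that $\mathbb E\Gamma_{li}(G'')=0$. By (8),

$$
\mathbb E|\Gamma_{li}(G'')|\le2\,\mathbb E|G|\;\mathbb E|f_l| .
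$$

Let $\nu,\nu''$ be the output laws on neighbouring data sets, and let $h$ be bounded. Applying privacy to $h_+$ and $h_-$ gives

$$
\nu h\le\nu''h+(e^\varepsilon-1)\,\nu''|h|+2\delta\|h\|_\infty .
$$

Use this conditionally on all the records, with $h=\Gamma_{li}\circ G$. We obtain

$$
\mathbb E\Gamma_{li}(G)\le4\varepsilon\,\mathbb E|G|\,\mathbb E|f_l|+2\delta\,\mathbb E\sup_g|\Gamma_{li}(g)| .
$$

**Step 4: the $\delta$ term.** Let $\zeta=|f_l(X_i)|+|f_l(X_i')|$. By (8), $\sup_g|\Gamma_{li}(g)|\le\zeta B_l(|W|+\zeta)$. The variable $W$ is independent of $\zeta$, and $\mathbb EW^2\le b_l^2$.

For $l\ge1$ we have $\zeta\le2b_l$, so the expectation is at most $Cb_l\mathbb E|f_l|$. For $l=0$ it is at most $C(b_0\mathbb E|f_0|+\mathbb Ef_0^2)$. In both cases the sum over $i$ is at most $C2^{l/2}b_l^2$. Substituting in (9),

$$
\tfrac34\mathbb EG^2\le4\varepsilon L(\mathbb EG^2)^{1/2}+C\delta\sum_l2^{l/2}b_l^2 .
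$$

Solving this quadratic inequality and using (6) finishes the proof. ∎

### S.4 Proof of Theorem 4.2

We may assume $P\ne Q$ and $\mathcal I<1/16$, so that $0<\kappa_*<1/4$. Partition the sample space into three parts.

- $\Omega_1$ is the union of the shells with $t_k\ge1/2$ and the shells with $t_k>2\kappa_*$ for which the minimum in $\Psi_k$ equals $\delta$.
- $\Omega_2$ is the union of the remaining shells with $t_k>2\kappa_*$ for which the minimum equals $\delta t_k\sqrt{1+N_k}$. There are finitely many.
- $\Omega_3$ is the rest.

On $\Omega_1\cup\Omega_2$ we have $|s|>\kappa_*$. Hence

$$
n\varepsilon\int_{\Omega_1\cup\Omega_2}|s|\,d\mu\le\frac{n\varepsilon\Delta(\kappa_*)}{\kappa_*}=\sqrt{\mathcal I}.\tag{10}
$$

For $t_k\ge1/2$ the minimum in $\Psi_k$ is at least $\delta/2$. Each shell in $\Omega_3$ has either $t_k\le2\kappa_*$ or $\Psi_k=N_kt_k^2$. Therefore

$$
n\delta\int_{\Omega_1}|s|\,d\mu\le2\mathcal J,\qquad n\int_{\Omega_3}s^2\,d\mu\le2\mathcal I+\mathcal J.\tag{11}
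$$

For a set $\Omega$ write $s^\Omega=s1_\Omega-\int_\Omega s\,d\mu$, so that $s=s^{\Omega_1}+s^{\Omega_2}+s^{\Omega_3}$. Define

$$
dR_u=r_u\,d\mu,\qquad r_u=1+s^{\Omega_3}+u\,s^{\Omega_2},\qquad u\in[0,1].
$$

Outside $\Omega_1$ we have $|s|\le1/4$. So $r_0$ and $r_1$, and hence every $r_u$, take values in $[1/2,3/2]$. We move from $P$ to $R_1$, then to $R_0$, then to $\mu$.

*From $P$ to $R_1$.* We have $\mathrm{TV}(P,R_1)\le\int_{\Omega_1}|s|\,d\mu$. Lemma 1 with (10) and (11) gives $H^2(MP^n,MR_1^n)\le8\mathcal I+12\mathcal J$.

*From $R_0$ to $\mu$.* By data processing and (11),

$$
H^2(MR_0^n,M\mu^n)\le nH^2(R_0,\mu)\le n\int(s^{\Omega_3})^2d\mu\le2\mathcal I+\mathcal J .
$$

*From $R_1$ to $R_0$.* The density of $MR_u^n$ with respect to $M\mu^n$ is $\mathbb E_\mu[\prod_ir_u(X_i)\mid T]$, a positive polynomial in $u$. Its logarithmic derivative is $G_u=\mathbb E_{R_u}[S\mid T]$, where $S=\sum_i(s^{\Omega_2}/r_u)(X_i)$. Differentiating the square root of the density gives

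$$
H(MR_0^n,MR_1^n)\le\int_0^1(\mathbb E_{R_u}G_u^2)^{1/2}\,du.\tag{12}
$$

Group the shells of $\Omega_2$ by size. Group $0$ contains those with $N_k\le1$, and group $l\ge1$ those with $2^{l-1}<N_k\le2^l$. Let $\Omega_{2,l}$ be the union of group $l$, and put

$$
f_l=s^{\Omega_{2,l}}/r_u,\qquad v_l^2=\sum_{k\in\text{group }l}N_kt_k^2 .
$$

Under $R_u$, the function $f_l$ has mean zero and $n\mathbb Ef_l^2\le2v_l^2$. For $l\ge1$ we have $N_k>1$, so $|f_l|\le4\max_kt_k\le4v_l$. Each dyadic magnitude belongs to at most two shells, so

$$
n\mathbb E|f_l|\le2\sum_{k\in\text{group }l}N_kt_k\le2\sum_k\min\{2^lt_k,\ v_l^2/t_k\}\le16\cdot2^{l/2}v_l .
$$

Lemma 2 therefore applies with $\sigma_l=16v_l$. By (10), $\varepsilon L\le2\sqrt{\mathcal I}$. By the definition of $\Omega_2$,

$$
\delta\sum_l2^{l/2}v_l^2\le\sqrt2\sum_{A_k\subseteq\Omega_2}\delta N_kt_k^2\sqrt{1+N_k}\le\sqrt2\,\mathcal J .
$$

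Hence (12) is at most $C(\mathcal I+\mathcal J)^{1/2}$.

The triangle inequality gives $H(MP^n,M\mu^n)\le C(\mathcal I+\mathcal J)^{1/2}$. Replacing $s$ by $-s$ gives the same bound for $Q$. ∎

### S.5 Proof of Lemma 3

Given the transcript so far, the data and private coins of different servers remain conditionally independent. The conditional law for server $j$ involves only its own data law. So the kernel of each message depends on $A$ only through whether the speaker belongs to $A$. Dominating the two possible kernels by their average yields densities of the form

$$
\pi_A=\prod_{j\in A}p_j\prod_{j\notin A}q_j,
$$

where $p_j$ and $q_j$ are functions of the transcript. The identity for KL follows from $\pi_{[m]}/\pi_\emptyset=\prod_j(\pi_{\{j\}}/\pi_\emptyset)$.

Let $h(A)=H^2(\Pi_\emptyset,\Pi_A)$. For disjoint $A$ and $B$ we have $\pi_A\pi_B=\pi_\emptyset\pi_{A\cup B}$, and so $H^2(\Pi_A,\Pi_B)=h(A\cup B)$.

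Take disjoint sets $A_1,\dots,A_k$ with $k$ even. Apply the Hilbert space inequality $\sum_{a<b}\|x_a-x_b\|^2\le k\sum_a\|x_a\|^2$ to $x_a=\sqrt{\pi_{A_a}}-\sqrt{\pi_\emptyset}$. This gives

$$
\sum_{a<b}h(A_a\cup A_b)\le k\sum_ah(A_a).
$$

A uniformly random perfect matching contains each pair with probability $1/(k-1)$. So the sets can be merged in pairs while multiplying $\sum_ah(A_a)$ by at most $k/(k-1)$.

Start from the singletons, padded with empty sets to a power of two, and merge repeatedly. The total factor is at most $\prod_{l\ge1}(1-2^{-l})^{-1}<4$. ∎

### S.6 Proofs of Theorems 3.1–3.3

**Theorem 3.2.** Draw the data of all servers other than $j$ from their laws $Q_{j'}$. The transcript is then a mixture of $(\varepsilon_j,\delta_j)$-DP mechanisms for server $j$, and so is itself $(\varepsilon_j,\delta_j)$-DP. Lemma 3 and Theorem 4.2 give $H^2(\Pi_P,\Pi_Q)\le C\Lambda$. Since $\mathrm{TV}\le\sqrt2H$, we obtain $\mathrm{err}^*\ge1-C\sqrt\Lambda$.

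Conversely, by Proposition 4.1 the sum $Y=\sum_jY_j$ has shift $\gamma\ge c\Lambda$ and variance at most $C\gamma$. Chebyshev's inequality gives $\mathrm{err}^*\le C/\Lambda$. Let $y_0$ be the midpoint of the two means, and $p,q$ the transcript densities. By Cauchy–Schwarz,

$$
\gamma^2=\Big(\int(Y-y_0)(p-q)\Big)^2\le4H^2\int(Y-y_0)^2(p+q)\le CH^2(\gamma+\gamma^2).
$$

Hence $H^2\ge c(1\wedge\Lambda)$. ∎

**Theorem 3.1.** Let $\kappa_0=\varepsilon/\sqrt m$, so that $x=(\kappa_0^2/\varepsilon^2)^{-1}n\Delta(\kappa_0)$.

If $x\le1$, then $\kappa_*\le\kappa_0$, and so $m\mathcal I\le x$. By (2), also $m\mathcal J\le4mn\Delta(\delta)\le4x$. If $x\ge1$, then $\kappa_*\ge\kappa_0$, and so $\Lambda\ge m\mathcal I\ge x$. In each case one of the two claimed bounds follows from Theorem 3.2 and the other is trivial. ∎

**Theorem 3.3.** For one server write $\kappa=\kappa_*\wedge\varepsilon$ and $E=n\Delta(\kappa)$. Servers with $P=Q$ may be ignored. Note that $\kappa\le1$ and $\kappa^2/\varepsilon^2\le E$.

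*Upper bound.* Use the statistic of Case 1 with $\kappa$ in place of $\kappa_*$. Its shift is $2E$ and its Laplace scale is at most $2$. For $|\lambda|\le1/4$, (4) gives

$$
\log\mathbb Ee^{\lambda(Y-\mathbb EY)}\le2\lambda^2E+8\lambda^2\kappa^2/\varepsilon^2\le10\lambda^2E .
$$

Chernoff's bound with $|\lambda|=1/20$ shows that each error probability of the midpoint test is at most $e^{-\mathcal E/40}$.

*Lower bound.* Let $M$ be $(\varepsilon,0)$-DP. Put $\Omega=\{|s|\le\kappa/4\}$ and $dR=(1+s^\Omega)\,d\mu$, and write $\nu_P=MP^n$, $\nu_R=MR^n$, $\nu_\mu=M\mu^n$. Since $|s^\Omega|\le1/2$,

$$
\mathrm{KL}(\nu_\mu\|\nu_R)\le n\chi^2(\mu\|R)\le2E .
$$

Also $\mathrm{TV}(P,R)\le4\Delta(\kappa)/\kappa$. By Lemma 1, $\ell=\log(d\nu_R/d\nu_P)$ satisfies $|\ell|\le\eta:=8\varepsilon E/\kappa$. Considering $\kappa=\varepsilon$ and $\kappa=\kappa_*$ separately shows that $\eta\wedge\eta^2\le64E$.

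If $\eta>1$, then $\nu_\mu\ell\le\eta\le64E$. If $\eta\le1$, then Pinsker's inequality gives

$$
\nu_\mu\ell\le\mathrm{KL}(\nu_R\|\nu_P)+2\eta\,\mathrm{TV}(\nu_\mu,\nu_R)\le\eta(e^\eta-1)+2\eta\sqrt E\le CE .
$$

Thus $\mathrm{KL}(\nu_\mu\|\nu_P)=\mathrm{KL}(\nu_\mu\|\nu_R)+\nu_\mu\ell\le CE$, and likewise for $Q$.

Let $\Pi_\mu$ be the transcript law when each server samples from $\mu_j$. By Lemma 3, both $\mathrm{KL}(\Pi_\mu\|\Pi_P)$ and $\mathrm{KL}(\Pi_\mu\|\Pi_Q)$ are at most $C\mathcal E$. One of the two decisions of any test has $\Pi_\mu$-probability at least $1/2$. Data processing for KL shows that this decision has probability at least $\frac14e^{-2C\mathcal E}$ under the hypothesis for which it is wrong. ∎

### S.7 Proof of Theorem 5.1

For a pair $(\vartheta,\vartheta')$ write $I=\sum_j\mathcal I_j$. Shrinking the pair towards its midpoint by a factor $\lambda\le1$ leaves each $\mu_j$ unchanged. It multiplies $\psi(\vartheta)-\psi(\vartheta')$ by $\lambda$ and $I$ by $\lambda^2$. Hence

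$$
\psi(\vartheta)-\psi(\vartheta')\le\omega\,(1\vee\sqrt I).\tag{13}
$$

*Lower bound.* Take any pair with $I\le1$ and gap $d=\psi(\vartheta)-\psi(\vartheta')>0$, and shrink it by $\lambda$. By Remark 3.4 the new pair has $\Lambda\le5\lambda^2+4\lambda$. For a small universal $\lambda$, Theorem 3.2 gives $\mathrm{err}^*\ge1/2$. Any estimator then misses by at least $\lambda d/2$ with probability at least $1/4$ at one of the two points. Taking the supremum over pairs proves the bound.

*Upper bound.* If $\omega=0$, then $\psi$ is constant by (13). So assume $0<\omega<\infty$. The set

$$
\mathcal F=\Big\{\phi\in\prod_jL^\infty(\lambda_j):\ \sum_j\|\phi_j\|_\infty^2/\varepsilon_j^2\le\omega^2/4\Big\}
$$

is convex and weak-star compact. Define

$$
B_\phi(\vartheta)=\psi(\vartheta)-\sum_jn_j\int\phi_j\,dP_{j,\vartheta},\qquad
V_\phi(\vartheta)=\sum_jn_j\operatorname{Var}_{P_{j,\vartheta}}(\phi_j),
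$$

$$
F(\phi;\vartheta,\vartheta')=B_\phi(\vartheta)-B_\phi(\vartheta')+\frac{V_\phi(\vartheta)+V_\phi(\vartheta')}{\omega}.
$$

Variance is concave in the distribution, so $F$ is concave in $(\vartheta,\vartheta')$. Also

$$
\operatorname{Var}(\phi_j)=\sup_{f\text{ bounded}}\{2\operatorname{Cov}(\phi_j,f)-\operatorname{Var}f\},
$$

so $F$ is convex and weak-star lower semicontinuous in $\phi$.

We use the minimax theorem of Fan (1953). Let $F$ be convex and lower semicontinuous on a compact convex set in its first argument, and concave on a convex set in its second. Then $\min\sup F=\sup\min F$.

Fix a pair. If $I\le1$, then $\phi=0$ gives $F\le\omega$. If $I>1$, take

$$
\phi_j=\frac{\omega}{2\sqrt I}\,[s_j]_{\kappa_{*j}} .
$$

Since $\sum_j\kappa_{*j}^2/\varepsilon_j^2=I$, this $\phi$ belongs to $\mathcal F$. By (4) and (13),

$$
B_\phi(\vartheta)-B_\phi(\vartheta')=\psi(\vartheta)-\psi(\vartheta')-\omega\sqrt I\le0,\qquad
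V_\phi(\vartheta)+V_\phi(\vartheta')\le\omega^2/2 .
$$

So $F\le\omega$ again. The minimax theorem now provides a single $\phi\in\mathcal F$ with $F\le\omega$ for all pairs.

Taking $\vartheta=\vartheta'$ gives $V_\phi\le\omega^2/2$. Dropping the variance terms shows that $B_\phi$ has oscillation at most $\omega$, so $|B_\phi-b|\le\omega/2$ for some constant $b$. Choose versions of the $\phi_j$ that are bounded everywhere by their norms. With independent standard Laplace variables $\xi_j$, set

$$
\hat\psi=b+\sum_{j=1}^m\Big\{\sum_{i=1}^{n_j}\phi_j(X_{ji})+\frac{2\|\phi_j\|_\infty}{\varepsilon_j}\,\xi_j\Big\}.
$$

The $j$th message is $(\varepsilon_j,0)$-DP. The squared bias is at most $\omega^2/4$, the sampling variance at most $\omega^2/2$, and the noise variance at most $2\omega^2$. The risk is therefore at most $3\omega^2$. ∎
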